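\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathcal S_\Omega}
\newcommand{\cR}{\mathcal R}

\title{The dual of $H^p$ on the tube over the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Duren--Romberg--Shields description of the dual of $H^p$ as a Lipschitz space holds on the tube over the light cone in $\R^3$ if and only if $p<6/7$. To do so, we determine exactly when $H^p$, $0<p<2$, embeds in the Besov space $B^{1/q-1/p}_{q,q}$ of the cone.
\end{abstract}

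\maketitle

\section{Introduction}

A theorem of Duren, Romberg, and Shields \cite{DRS69} identifies the dual of the Hardy space $H^p$ of the disc, $0<p<1$, with the space of analytic Lipschitz functions of order $1/p-1$. It has counterparts, for all $p<1$, on the polydisc \cite{Fra72} and on the ball and other convex domains of finite type \cite{KL95}. The corresponding problem for bounded symmetric domains goes back to Mitchell and Hahn \cite{MH76}. For irreducible domains of rank at least two, we know of no value of $p<1$ for which the dual has been identified with a space of smooth functions. The first such domain is the Lie ball in $\mathbb C^3$, which is biholomorphic to the Siegel half-space of genus two, and to the tube
$$T_\Omega=\R^3+i\Omega,\qquad \Omega=\{x=(x_0,x')\in\R\times\R^2 \,:\, x_0>|x'|\}.$$
In this paper we decide for which $p$ the theorem of Duren, Romberg, and Shields holds on $T_\Omega$.

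Let us fix the notation. The Hardy space $H^p=H^p(T_\Omega)$ consists of the holomorphic functions on $T_\Omega$ with
$$\|f\|_{H^p}=\sup_{y\in\Omega}\|f(\cdot+iy)\|_{L^p(\R^3)}<\infty.$$
We write $f(x)=\int \hat f(\xi)e^{ix\cdot\xi}\,d\xi$, and let $\SO$ be the class of functions with $\hat f\in C_c^\infty(\Omega)$, which is dense in $H^p$. Smoothness is measured by the Whitney decomposition of the cone, as in B\'ekoll\'e, Bonami, Garrig\'os, and Ricci \cite{BBGR04}. To each Whitney cell $\theta$ there belong a Fourier multiplier $\Delta_\theta$ and a dual plank $R_\theta\subset\R^3$, see Subsection~\ref{subsec:besov}, and we set
$$\|\varphi\|_{B^\sigma_{q,q}}=\Bigg(\sum_\theta |R_\theta|^{-\sigma q}\,\|\Delta_\theta\varphi\|_{L^q}^q\Bigg)^{1/q},\qquad 
\|\varphi\|_{B^\sigma_{\infty,\infty}}=\sup_\theta |R_\theta|^{-\sigma}\|\Delta_\theta\varphi\|_{L^\infty}.$$
Here $\hat\varphi$ may be any distribution on $\Omega$, and $\varphi$ acts on $f\in\SO$ through the finite sum $\langle f,\varphi\rangle=\sum_\theta\int f\,\overline{\Delta_\theta\varphi}$. If $\Omega$ is replaced by a half-line, then $B^\sigma_{\infty,\infty}$ is the usual analytic Lipschitz space of order $\sigma$.

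\begin{theo}\label{thm:dual}
Let $0<p<1$. If $p<6/7$, then
$$(H^p(T_\Omega))^\ast=B^{1/p-1}_{\infty,\infty},$$
with equivalence of norms. If $p\geq 6/7$, then $(H^p(T_\Omega))^\ast$ is a proper subspace of $B^{1/p-1}_{\infty,\infty}$.
\end{theo}

This is the case $q=1$ of the following inequality of Hardy--Littlewood type.

\begin{theo}\label{thm:embed}
Let $0<p<2$ and $0<q<\infty$. The inequality
\begin{equation}\label{eq:embed}
\|f\|_{B^{1/q-1/p}_{q,q}}\lesssim\|f\|_{H^p},\qquad f\in\SO,
\end{equation}
holds if and only if
\begin{equation}\label{eq:range}
\frac1q-\frac12<\frac34\left(\frac1p-\frac12\right).
\end{equation}
\end{theo}

We comment on earlier work. B\'ekoll\'e, Sehba, and Tchoundja \cite{BST16} proved that $H^2(T_\Omega)$ embeds in the weighted Bergman space of exponent $q$ with the same homogeneity when $q>8/3$, and deduced the corresponding statement for $p=2,4,6,\ldots$. Related embeddings are studied in \cite{BS17,CP21}. The case $(p,q)=(1,2)$ of \eqref{eq:embed} is Helson's inequality for the cone, which Bampouras \cite{Bam26b} recently established for all convex sets containing no lines; see also \cite{BP26b}. We have not found \eqref{eq:embed} in the literature for any $q<2$. Note that Theorem~\ref{thm:dual} cannot be reached through Bergman spaces. The relevant Bergman space is trivial unless $q/p>4/3$ \cite{BST16}, which for $q=1$ means that $p<3/4$. To go from $3/4$ to $6/7$, one must exploit cancellation between different directions.

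Our results have two limitations. For $6/7\leq p<1$ we show that the classical description is false, but we do not supply a replacement. Secondly, we treat only the cone in $\R^3$. Our proof of sufficiency uses that its null directions form a circle, and it does not extend to higher dimensions as it stands.

The plan of the proof comes from the recent work of Bampouras and Perfekt \cite{BP26a} on Schatten class Hankel operators and product BMO. In dual form, they proved that the product Hardy space $H^1$ embeds in $B^{1/q-1}_{q,q}$ for $1<q<2$. Their idea is to test against general open sets, and to pay for the overlap of the rectangles in such a set by a count of the rectangles through one point. The room in the exponent then makes the resulting series converge. We follow this plan with planks in place of rectangles. In Lemma~\ref{lem:packing} we count the planks through a point by looking at their far ends, and this produces the number $3/4$ in \eqref{eq:range}.

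The argument of \cite{BP26a} also rests on an atomic decomposition, which is not available for the cone. We replace it by Lemma~\ref{lem:energy}, where $f$ is damped on the set where it is large by one outer function for each null direction. Damping by outer functions is classical in one variable \cite{Jon83,MPS81}. The difficulty here is that each direction gives a different damped function, so that Bessel's inequality no longer applies. We recover it with a logarithmic loss by the Rademacher--Menshov argument, much as for Hilbert transforms along finitely many directions in the plane \cite{Dem10}. The room in \eqref{eq:range} absorbs the logarithm.

We close the introduction with a consequence for Hankel operators. Let $H_\varphi$ be the operator on $L^2(\Omega)\simeq H^2(T_\Omega)$ with kernel $\hat\varphi(\xi+\xi')$. It is shown in \cite{Bam26b} that $H_\varphi$ has a bounded symbol if it is Hilbert--Schmidt. The case $p=1$ of Theorem~\ref{thm:embed} gives more.

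\begin{cor}\label{cor:hankel}
If $H_\varphi$ belongs to the Schatten class $S^r$ for some $r<8$, then there is $\varphi_0\in L^\infty(\R^3)$ such that $H_{\varphi_0}=H_\varphi$.
\end{cor}

\section{Preliminaries}

\subsection{Planks and Besov spaces}\label{subsec:besov}
Let $e=(1,0,0)$ and $Q(x)=x_0^2-|x'|^2$. For $j\geq0$, let $\Gamma_j$ be the set of the $2^j$ null vectors
$$\omega=(1,\omega')=(1,\cos t,\sin t),\qquad t\in 2\pi2^{-j}\Z,$$
and put $\omega^\perp=(0,-\sin t,\cos t)$. Note that $\Gamma_j\subset\Gamma_{j+1}$. A \emph{shape} is a triple $\theta=(j,k,\omega)$ with $j\geq0$, $k\in\Z$, and $\omega\in\Gamma_j$. It determines a linear map and a point of $\Omega$,
$$A_\theta v=2^{-k}\big(4^jv_1\,\omega+v_2\,e+2^jv_3\,\omega^\perp\big),\qquad y_\theta=A_\theta(1,1,0).$$
A direct computation gives
\begin{equation}\label{eq:Q}
Q(A_\theta v)=4^{j-k}\big(2v_1v_2+4^{-j}v_2^2-v_3^2\big).
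\end{equation}
We let $R_\theta=A_\theta[0,1)^3$, so that $|R_\theta|=8^{j-k}$. The \emph{planks} of shape $\theta$ are the translates of $R_\theta$ by $A_\theta\Z^3$, and they tile $\R^3$. By $\cR_n$ we denote the family of all planks of volume $8^n$, each labelled by its shape. Thus $\cR_0$ consists of the planks of shapes $(k,k,\omega)$, $k\geq0$. In the basis $(\omega,e,\omega^\perp)$, these are dyadic boxes with sides $2^k\times2^{-k}\times1$.

Choose non-negative functions $\psi\in C_c^\infty(1/2,2)$ and $\chi\in C_c^\infty(1/4,4)$, both equal to $1$ near $1$, with $\sum_k\psi(2^{-k}t)=\sum_j\chi(4^jt)=1$ for $t>0$. For $j\geq1$, let $\{\kappa_{j,\omega}\}_{\omega\in\Gamma_j}$ be a smooth partition of unity on the circle, obtained by rescaling a fixed bump, such that $\kappa_{j,\omega}$ is supported within the angle $2\pi 2^{-j}$ of $-\omega'$ and equals $1$ within the angle $c2^{-j}$. For $j=0$, let $\kappa_{0,\omega}=1$. Then $\Delta_\theta$ is the Fourier multiplier with symbol
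$$\psi_\theta(\xi)=\psi(2^{-k}\xi_0)\,\chi\big(4^j(1-|\xi'|/\xi_0)\big)\,\kappa_{j,\omega}(\xi'/|\xi'|).$$
This is the Whitney decomposition of \cite{BBGR04}. We will use the following of its properties, all uniform in $\theta$.
\begin{enumerate}
\item[(W1)] $\sum_\theta\psi_\theta=1$ on $\Omega$. The support of $\psi_\theta$ meets that of $\psi_{\theta'}$ for boundedly many $\theta'$, and then $|R_\theta|\approx|R_{\theta'}|$.
\item[(W2)] In the coordinates $A_\theta^\ast\xi$, the function $\psi_\theta$ has bounded derivatives of every order, and is supported in a fixed ball, at distance $\gtrsim1$ from $\partial\Omega$.
\item[(W3)] In the same coordinates, $\psi_\theta=1$ on a ball of fixed radius around $\xi_\theta=2^k(1,-(1-4^{-j})\omega')$.
\end{enumerate}

\subsection{Hardy spaces and the square function}
Every $f\in\SO$ extends to an entire function. For $y\in\overline\Omega$, the function $z\mapsto f(x+zy)$ is bounded and analytic in the upper half-plane. Hence, by subharmonicity,
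\begin{equation}\label{eq:jensen}
|f(x+iy)|^r\leq\frac1\pi\int_\R|f(x+ty)|^r\frac{dt}{1+t^2},\qquad r>0,
\end{equation}
and in particular $\|f\|_{H^p}=\|f\|_{L^p}$.

A general $f\in H^p$ has boundary values with the same norm, to which $f(\cdot+i\varepsilon e)$ converges in $L^p$ \cite[Chapter III]{SW71}. If $\eta\in\SO$ and $\eta(0)=1$, then $f(x+i\varepsilon e)\eta(\varepsilon x)$ is a Schwartz function with spectrum in $\overline\Omega+\varepsilon\supp\hat\eta$. Truncating its Fourier transform smoothly, we see that $\SO$ is dense in $H^p$.

Now let $0<p<2$ and $f\in\SO$. Fix $N_0>3/p$ and a function $\widetilde\psi\in C_c^\infty(1/4,4)$ which equals $1$ on $[1/2,2]$. We define
$$\hat f_k(\xi)=\widetilde\psi(2^{-k}\xi_0)\hat f(\xi),\qquad f_k^\ast(x)=\sup_{h\in\R^3}\frac{|f_k(x-h)|}{(1+2^k|h|)^{N_0}},\qquad u=\Bigg(\sum_{k\in\Z}(f_k^\ast)^2\Bigg)^{1/2}.$$
The sum is finite, so $u$ is continuous and vanishes at infinity.

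\begin{lm}\label{lem:square}
We have $\|u\|_{L^p}\lesssim\|f\|_{L^p}$.
\end{lm}

\begin{proof}
The maximal theorem for $H^p$ of the half-plane, applied on each line parallel to $e$, shows that $\sup_{t>0}|f(\cdot+ite)|$ has $L^p$-norm $\lesssim\|f\|_{L^p}$. There is a Schwartz function which equals $e^{-\xi_0}$ on $\overline\Omega$. The supremum is therefore the radial maximal function of $f$ with respect to a Schwartz kernel of non-zero integral. By \cite{FS72}, the norm of $f$ in the real Hardy space $H^p(\R^3)$ is $\lesssim\|f\|_{L^p}$. On $\Omega$, the multiplier $\widetilde\psi(2^{-k}\xi_0)$ coincides with $m(2^{-k}\xi)$ for some $m\in C_c^\infty(\R^3\setminus\{0\})$. The lemma now follows from Peetre's inequality \cite{Pee75}, which states that $\|u\|_{L^p}\lesssim\|f\|_{H^p(\R^3)}$ for such multipliers when $N_0>3/p$.
\end{proof}

\subsection{A packing lemma}
We will use the following estimate for the Riesz potentials of the cone.

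\begin{theo}[\cite{Str70,Obe89}]\label{thm:riesz}
Let $1/2<\alpha<3/2$ and $1/r=1/2+\alpha/3$. Then convolution with $Q^{\alpha-3/2}\mathbf 1_\Omega$ is bounded from $L^r(\R^3)$ to $L^{r'}(\R^3)$.
\end{theo}

This is proved by interpolating the analytic family $Q^{\alpha-3/2}\mathbf 1_\Omega/(\Gamma(\alpha)\Gamma(\alpha-1/2))$, whose Fourier transform is bounded for $\operatorname{Re}\alpha=0$ and which is itself bounded for $\operatorname{Re}\alpha=3/2$. The next lemma takes the place of the local count of rectangles in \cite{BP26a}.

\begin{lm}\label{lem:packing}
Let $4/3<s<2$. For every measurable set $E\subset\R^3$ and $0<\mu\leq1$,
$$\#\{R\in\cR_0 \,:\, |E\cap R|\geq\mu\}\lesssim\mu^{-6}|E|^s,$$
with an implied constant depending only on $s$.
\end{lm}

\begin{proof}
Consider the truncated cone
$$\mathcal K=\{v\in\R^3 \,:\, 0<v_2\leq1,\ |v_1-v_2|\leq v_2/4,\ |v_3|\leq v_2/4\}.$$
We first claim that if $S\subset[0,1)^3$ and $|S|\geq\mu$, then the set of pairs $(v,v')\in S\times S$ with $v'-v\in\mathcal K$ has measure $\gtrsim\mu^6$. Let $\rho=c\mu$, and divide the cube into $O(\rho^{-2})$ tubes, in each of which $(v_1-v_2,v_3)$ lies in a square of side $\rho$. One of the tubes meets $S$ in a set $S'$ of measure $\gtrsim\mu\rho^2$. For $v\in S'$, the points $v'\in S'$ with $|v_2'-v_2|<4\rho$ occupy a measure of at most $8\rho^3$, which is less than $|S'|/2$ if $c$ is small. All other $v'\in S'$ satisfy $v'-v\in\mathcal K\cup(-\mathcal K)$. This proves the claim.

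Next, let $\theta=(k,k,\omega)$ and $Y=A_\theta v$ with $v\in\mathcal K$. By \eqref{eq:Q} we have $Y\in\Omega$ and $v_2^2\leq Q(Y)\leq4v_2^2\leq4$. Moreover, $Y_0\approx2^kv_2$, and the angle between $Y'$ and $\omega'$ is $O(2^{-k})$. Hence $2^k\approx Y_0/Q(Y)^{1/2}$, and $Y$ determines first $k$ and then $\omega$ up to boundedly many choices. Since the planks of a given shape tile $\R^3$, this gives the pointwise estimate
\begin{equation}\label{eq:local}
\sum_{\substack{R\in\cR_0\\ x\in R}}\mathbf 1_{A_{\theta(R)}\mathcal K}(Y)\lesssim\mathbf 1_{\Omega\cap\{Q\leq4\}}(Y)\lesssim Q(Y)^{\alpha-3/2}\mathbf 1_\Omega(Y),\qquad x,Y\in\R^3,
\end{equation}
where $\theta(R)$ is the shape of $R$ and $\alpha=3(s-1)/2\in(1/2,3/2)$.

Integrate \eqref{eq:local} over the pairs $(x,Y)$ for which $x\in E$ and $x+Y\in E$. By the claim, every plank with $|E\cap R|\geq\mu$ contributes $\gtrsim\mu^6$ to the left-hand side. By Theorem~\ref{thm:riesz}, the right-hand side is $\lesssim|E|^{1+2\alpha/3}=|E|^s$.
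\end{proof}

\subsection{A basic Remez estimate}
The last preliminary allows us to disregard a small part of each plank.

\begin{lm}\label{lem:remez}
Let $0<\varepsilon<1$, let $N\geq2/\varepsilon$ be an integer, and let $h$ be a smooth function on $[0,1)^3$ whose derivatives of order $N$ are bounded by $C$. Let $\tau>0$ be sufficiently small, depending on $\varepsilon$, $N$, and $C$, and put $\delta=\tau^\varepsilon$. If $\sup|h|>\tau$ and $|Z|\leq\delta^4$, then
$$\int_{[0,1)^3\setminus Z}|h|^2\gtrsim_N\delta^3\tau^2.$$
\end{lm}

\begin{proof}
Let $S\subset[0,1)^3$ be a cube of side $\delta$ containing a point where $|h|>\tau$, and let $P$ be the Taylor polynomial of degree $N-1$ at this point. Then $|h-P|\lesssim\delta^N\leq\tau^2$ on $S$, and $\sup_S|P|>\tau$. By the equivalence of norms on polynomials,
$$\int_{S\setminus Z}|P|^2\geq(c_N\delta^3-\delta^4)\sup_S|P|^2\gtrsim_N\delta^3\tau^2.$$
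Since $\int_S|h-P|^2\lesssim\delta^3\tau^4$, the lemma follows.
\end{proof}

\section{Proof of the theorems}

We start with the sufficiency in Theorem~\ref{thm:embed}. Given \eqref{eq:range}, we can fix $0<p_0<p<p_1<2$ and $4/3<s<2$ so that the exponent $q_1$ defined by
$$\frac1{q_1}-\frac12=\frac1s\left(\frac1{p_1}-\frac12\right)$$
satisfies $q_1<q$. Note that $p<p_1<q_1$. Let $f\in\SO$ be non-zero. For a shape $\theta=(j,k,\omega)$ and a plank $R$ of this shape, put
$$h_\theta(x)=f_k(x+iy_\theta),\qquad a_R=\sup_R|h_\theta|.$$
The function $\Delta_\theta f$ is obtained from $h_\theta$ by the multiplier $\psi_\theta(\xi)e^{\xi\cdot y_\theta}$. By (W2), its kernel is $O(|R_\theta|^{-1}(1+|A_\theta^{-1}x|)^{-N})$ for every $N$. It follows, for every $q>0$, that $\|\Delta_\theta f\|_{L^q}^q\lesssim|R_\theta|\sum_Ra_R^q$, where the sum is over the planks of shape $\theta$. It is therefore enough to prove that
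\begin{equation}\label{eq:discrete}
\sum_{n\in\Z}8^{nq/p}\sum_{R\in\cR_n}a_R^q\lesssim\|f\|_{L^p}^q.
\end{equation}

Let $\Phi(t)=\min(t^{p_0},t^{p_1})$. We will show that
\begin{equation}\label{eq:unit}
\int_{\R^3}\Phi(u)\leq1\quad\Longrightarrow\quad\sum_{R\in\cR_0}a_R^q\lesssim1.
\end{equation}
To see that this suffices, define $\nu_n>0$ by $\int\Phi(u/\nu_n)=8^n$. Applying \eqref{eq:unit} to $\nu_n^{-1}f(2^nx)$ gives $\sum_{R\in\cR_n}a_R^q\lesssim\nu_n^q$. Since $\Phi(\lambda t)\leq\lambda^{p_1}\Phi(t)$ for $\lambda\geq1$, we have $\nu_n\geq8^{1/p_1}\nu_{n+1}$. Summing two geometric series, we find that
$$\sum_n8^n\nu_n^p=\int_{\R^3}\sum_n\nu_n^p\,\Phi(u/\nu_n)\lesssim\int_{\R^3}u^p.$$
As $q>p$, this and Lemma~\ref{lem:square} yield \eqref{eq:discrete}.

From now on we assume that $\int\Phi(u)\leq1$, and consider only shapes $\theta=(k,k,\omega)$, for which $y_\theta=2^k\omega+2^{-k}e$. We first record a crude bound.

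\begin{lm}\label{lem:crude}
The function $h_\theta\circ A_\theta$ and each of its derivatives are bounded on $\R^3$, uniformly in $f$ and $\theta$.
\end{lm}

\begin{proof}
We have $|f_k|^{p_0}\leq u^{p_0}\leq1+\Phi(u)$. By \eqref{eq:jensen}, for every $y\in\Omega$ and every measurable set $B$,
$$\int_B|f_k(x+iy)|^{p_0}\,dx\leq|B|+1.$$
By \eqref{eq:Q}, $y_\theta+A_\theta[-1/2,1/2]^3\subset\Omega$. The submean value inequality on polydiscs now shows that $|f_k(A_\theta z+iy_\theta)|\lesssim1$ for $z\in\mathbb C^3$ with $\max_i|\operatorname{Im}z_i|\leq1/4$. It remains to apply Cauchy's estimates.
\end{proof}

In particular, $a_R\lesssim1$. Since $q_1<q$, the implication \eqref{eq:unit} will follow once we show that, for every $0<\varepsilon<1$ and all sufficiently small $\tau$,
\begin{equation}\label{eq:count}
\#\{R\in\cR_0 \,:\, a_R>\tau\}\lesssim\delta^{-36}\tau^{-q_1},\qquad\delta=\tau^\varepsilon.
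\end{equation}
Here the implied constant and the smallness of $\tau$ may depend on $\varepsilon$, but not on $f$.

We truncate $u$ at the height $L=\tau^{2/(2+(s-1)p_1)}$, which is chosen so that $\tau\leq L\leq1$ and
\begin{equation}\label{eq:L}
L^{-sp_1}=\tau^{-2}L^{2-p_1}=\tau^{-q_1}.
\end{equation}
Let
$$E=\{u>L\},\qquad b=\log^+(u/L).$$
Then $E$ is a bounded open set, and $b$ is continuous with compact support. Checking the cases $t\leq1$ and $t>1$, one sees that $\min(t,L)^2\leq L^{2-p_1}\Phi(t)$ for all $t$, and that $(t/L)^{p_0}\leq L^{-p_1}\Phi(t)$ for $t>L$. Therefore
\begin{equation}\label{eq:size}
\int_{\R^3}\min(u,L)^2\leq L^{2-p_1},\qquad\int_Ee^{p_0b}\leq L^{-p_1}.
\end{equation}
In particular, $|E|$, $\|b\|_{L^1}$, and $\|b\|_{L^2}^2$ are all $\lesssim L^{-p_1}$.

For a null vector $\omega$ and $\operatorname{Im}z>0$, consider the Cauchy integral
$$C_\omega b(x,z)=\frac i\pi\int_\R\frac{b(x+t\omega)}{z-t}\,dt.$$
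Its real part is non-negative. Its boundary value at $z=0$ is $b+i\mathcal H_\omega b$, where $\mathcal H_\omega$ is the Hilbert transform with multiplier $-i\sgn(\xi\cdot\omega)$. We introduce the outer functions and their values at the height $2^k$,
$$O_\omega=\exp(-b-i\mathcal H_\omega b),\qquad O_\theta^\flat(x)=\exp\big(-C_\omega b(x,i2^k)\big).$$
Finally, fix a Schwartz function $K$ with $\int K=1$ and spectrum in $\{|\xi|\leq1/8\}$, let $K_k(x)=8^kK(2^kx)$, and set
$$W_\theta=O_\theta^\flat\ast K_k.$$
The following lemma is our substitute for the atomic decomposition.

\begin{lm}\label{lem:energy}
For every family $\Theta$ of at most $M$ shapes of the form $(k,k,\omega)$,
$$\sum_{\theta\in\Theta}\|h_\theta W_\theta\|_{L^2}^2\lesssim\log^2(2M)\,L^{2-p_1}.$$
\end{lm}

\begin{proof}
Let $g_k(x)=f_k(x+i2^{-k}e)$, so that $h_\theta(x)=g_k(x+i2^k\omega)$. Let $P_\theta$ be the Poisson integral at the height $2^k$ along the lines parallel to $\omega$. It is the Fourier multiplier with symbol $\exp(-2^k|\xi\cdot\omega|)$. For a bounded function $D$, put
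$$T_\theta D=P_\theta\big(g_k\cdot(D\ast K_k)\big).$$
For all $x$ and $h$, the function $z\mapsto g_k(x+z\omega)\exp(-C_\omega b(x-h,z))$ is bounded and analytic in the upper half-plane. Applying Poisson's formula at $z=i2^k$ and integrating against $K_k(h)$, we obtain
\begin{equation}\label{eq:poisson}
h_\theta W_\theta=T_\theta O_\omega.
\end{equation}

We claim that, for every bounded function $D$,
\begin{equation}\label{eq:bessel}
\sum_{k\geq0}\sum_{\omega\in\Gamma_k}\|T_{(k,k,\omega)}D\|_{L^2}^2\lesssim\|uD\|_{L^2}^2.
\end{equation}
The spectrum of $g_k\cdot(D\ast K_k)$ lies in $\{\xi_0\geq2^{k-3}\}$; this is the purpose of the convolution with $K_k$. For such $\xi$, write $\xi\cdot\omega=\xi_0(1+r\cos(t-t_0))$ with $r\geq0$. The set of angles $t$ for which $|1+r\cos(t-t_0)|\leq\sigma$ consists of at most two arcs, of total length $O(\sigma^{1/2})$ uniformly in $r$. Hence, for $m\geq1$, there are $O(m^{1/2})$ vectors $\omega\in\Gamma_k$ with $2^k|\xi\cdot\omega|\leq m$. It follows that
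$$\sum_{\omega\in\Gamma_k}\exp\big(-2^{k+1}|\xi\cdot\omega|\big)\lesssim1.$$
By Plancherel's theorem, the inner sum in \eqref{eq:bessel} is thus $\lesssim\|g_k\cdot(D\ast K_k)\|_{L^2}^2$.

Next, $g_k$ is the convolution of $f_k$ with a fixed Schwartz kernel at the scale $2^{-k}$, so $|g_k(x)|\lesssim(1+2^k|h|)^{N_0}f_k^\ast(x-h)$ for all $h$. Consequently,
$$|g_k(x)\,(D\ast K_k)(x)|\lesssim\int_{\R^3}(1+2^k|h|)^{N_0}|K_k(h)|\,(f_k^\ast|D|)(x-h)\,dh,$$
and Minkowski's inequality gives $\|g_k\cdot(D\ast K_k)\|_{L^2}\lesssim\|f_k^\ast D\|_{L^2}$. Squaring and summing in $k$ proves \eqref{eq:bessel}.

We cannot apply \eqref{eq:bessel} to \eqref{eq:poisson} directly, since $O_\omega$ depends on $\omega$. List the directions which occur in $\Theta$ as $\omega_0,\ldots,\omega_{n-1}$, $n\leq M$, in the order of increasing angle in $[0,2\pi)$. For each dyadic interval of integers $I=[l,l')$ with $0\leq l<l'\leq n-1$, let
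$$D_I=O_{\omega_{l'}}-O_{\omega_l}.$$
By the binary expansion of $i$, the function $O_{\omega_i}$ is the sum of $O_{\omega_0}$ and $O(\log2M)$ of the $D_I$. Therefore \eqref{eq:poisson}, Cauchy--Schwarz, and \eqref{eq:bessel} give
$$\sum_{\theta\in\Theta}\|h_\theta W_\theta\|_{L^2}^2\lesssim\log(2M)\Bigg(\|uO_{\omega_0}\|_{L^2}^2+\sum_I\|uD_I\|_{L^2}^2\Bigg).$$
Since $ue^{-b}=\min(u,L)$, the first term in the bracket is at most $L^{2-p_1}$, by \eqref{eq:size}. For the same reason,
$$u|D_I|\leq L\,\big|(\mathcal H_{\omega_{l'}}-\mathcal H_{\omega_l})b\big|.$$
Now observe that, for almost every $\xi$, the sequence $\sgn(\xi\cdot\omega_i)$ changes sign at most twice, because a plane meets a circle in at most two points. Among the intervals $I$ of a given length, the multiplier of $\mathcal H_{\omega_{l'}}-\mathcal H_{\omega_l}$ is thus non-zero at $\xi$ for at most two. There are $O(\log2M)$ lengths, so Plancherel's theorem yields
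$$\sum_I\|uD_I\|_{L^2}^2\lesssim\log(2M)\,L^2\|b\|_{L^2}^2\lesssim\log(2M)\,L^{2-p_1}.\qedhere$$
\end{proof}

To make use of the lemma, we need $W_\theta$ to be close to $1$ on most of a plank. For $R\in\cR_0$ of shape $\theta$, let
$$Z_R=\{x\in R \,:\, |W_\theta(x)-1|>1/2\}.$$
We call $R$ \emph{bad} if $|Z_R|>\delta^4$, and \emph{good} otherwise.

\begin{lm}\label{lem:bad}
For sufficiently small $\tau$, the number of bad planks is $\lesssim\delta^{-36}\tau^{-q_1}$.
\end{lm}

\begin{proof}
Let $R$ have the shape $\theta=(k,k,\omega)$. Since $\operatorname{Re}C_\omega b\geq0$, we have
$$|O_\theta^\flat(x)-1|\leq\min\big(2,|C_\omega b(x,i2^k)|\big).$$
Choose $A$ so that $\int_{|h|>A}|K|\leq1/8$. Then, for $x\in Z_R$,
$$\int_{|h|\leq A2^{-k}}|C_\omega b(x-h,i2^k)|\,|K_k(h)|\,dh>\frac14.$$
All sides of $R$ are at least $2^{-k}$. Integrating over $Z_R$, we thus get $|Z_R|\lesssim\int_{R^\ast}|C_\omega b(x,i2^k)|\,dx$, where $R^\ast$ is a fixed concentric dilate of $R$. Furthermore,
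$$|C_\omega b(x,i2^k)|\lesssim\sum_{m\geq0}2^{-k-m}\int_{|t|\leq2^{k+m}}b(x+t\omega)\,dt.$$
In terms of the stretched planks $R^m=R^\ast+[-2^{k+m},2^{k+m}]\,\omega$, Fubini's theorem therefore gives
\begin{equation}\label{eq:Z}
|Z_R|\lesssim\sum_{m\geq0}2^{-m}\int_{R^m}b.
\end{equation}

Let $\Lambda=C_1\log(1/\tau)$, and write $b\leq\Lambda\mathbf 1_E+(b-\Lambda)_+$. By \eqref{eq:size} and the bound $L^{-p_1}\leq\tau^{-2}$, the terms with $m>\Lambda$ contribute $O(2^{-\Lambda}\tau^{-2})$ to \eqref{eq:Z}, and the function $(b-\Lambda)_+$ contributes $O(e^{-p_0\Lambda}\tau^{-2})$. We fix $C_1$ so large that both contributions are $O(\tau^5)$, and hence $O(\delta^5)$. If $R$ is bad and $\tau$ is small, it follows that
$$\Lambda\sum_{0\leq m\leq\Lambda}2^{-m}|E\cap R^m|\gtrsim\delta^4.$$
Thus there is $m\leq\Lambda$ for which $|E\cap R^m|\geq\delta^52^m$.

Fix $m$, and let us count the planks $R$ with this property. In the basis $(\omega,e,\omega^\perp)$, the box $R^m$ has sides comparable to $2^{k+m}\times2^{-k}\times1$. Since $\omega\in\Gamma_{k+m}$, it is covered by $O(2^m)$ planks $R'\in\cR_0$ of shape $(k+m,k+m,\omega)$. At least $c\delta^52^m$ of these must satisfy $|E\cap R'|\geq c\delta^5$. In the other direction, a given $R'$ determines $k$ and $\omega$, and it meets $R^m$ for $O(2^m)$ planks $R$ of shape $(k,k,\omega)$. By double counting and Lemma~\ref{lem:packing}, the number of planks $R$ in question is
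$$\lesssim\delta^{-5}\,\#\{R'\in\cR_0 \,:\, |E\cap R'|\geq c\delta^5\}\lesssim\delta^{-35}|E|^s\leq\delta^{-35}\tau^{-q_1},$$
where we used \eqref{eq:size} and \eqref{eq:L} in the last step. Summing over $m\leq\Lambda$ completes the proof.
\end{proof}

We can now prove \eqref{eq:count}. Take any finite family of $M\geq1$ good planks with $a_R>\tau$. By Lemma~\ref{lem:crude}, we may apply Lemma~\ref{lem:remez} to each of them, in the coordinates given by $A_\theta$. As $|W_\theta|\geq1/2$ on $R\setminus Z_R$, this gives
$$\int_R|h_\theta W_\theta|^2\geq\frac14\int_{R\setminus Z_R}|h_\theta|^2\gtrsim\delta^3\tau^2.$$
Planks of the same shape are disjoint, so Lemma~\ref{lem:energy} and \eqref{eq:L} show that
$$M\lesssim\delta^{-3}\tau^{-2}L^{2-p_1}\log^2(2M)=\delta^{-3}\tau^{-q_1}\log^2(2M).$$
Hence $M\lesssim\delta^{-4}\tau^{-q_1}$. Together with Lemma~\ref{lem:bad}, this is \eqref{eq:count}, and so \eqref{eq:range} implies \eqref{eq:embed}.

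For the converse we use random sums of bumps near the boundary of the cone, in the spirit of \cite{BBGR04,Bam26a}. Let $\eta$ be a function with $\int\eta=1$ whose Fourier transform is smooth and supported in a small ball $B$ around the origin. For $\theta=(j,2j,\omega)$ we have $|R_\theta|=8^{-j}$ and $\|A_\theta\|\lesssim1$. By (W3), if $B$ is small enough, then $\psi_\theta=1$ on $\xi_\theta+B$, and all the other $\psi_{\theta'}$ vanish there. For $J\geq1$ and signs $\epsilon_\theta=\pm1$, let
\begin{equation}\label{eq:example}
F_J(x)=J^{-1/2}\eta(x)\sum_{j=1}^J2^{-j/2}\sum_{\omega\in\Gamma_j}\epsilon_\theta\,e^{ix\cdot\xi_\theta},\qquad\theta=(j,2j,\omega).
\end{equation}
Then $F_J\in\SO$. The average of $|F_J(x)|^2$ over all choices of signs is $|\eta(x)|^2$. Since $p<2$, there is a choice for which $\|F_J\|_{L^p}\leq\|\eta\|_{L^p}$. On the other hand,
$$\|F_J\|_{B^{1/q-1/p}_{q,q}}^q=\|\eta\|_{L^q}^q\,J^{-q/2}\sum_{j=1}^J2^{j(4-q/2-3q/p)}.$$
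If \eqref{eq:range} fails, then $4-q/2-3q/p\geq0$ and $q<2$. The right-hand side is then $\gtrsim J^{1-q/2}$, which is unbounded. This completes the proof of Theorem~\ref{thm:embed}.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The restriction to $\SO$ of a bounded functional on $H^p$ has the form $\langle\cdot,\varphi\rangle$ for a distribution $\hat\varphi$ on $\Omega$, and it determines the functional, by density. By (W2), the translates of the kernel of $\Delta_\theta$ have $H^p$-norm $\lesssim|R_\theta|^{1/p-1}$. Testing on them shows that $(H^p)^\ast$ is continuously contained in $B^{1/p-1}_{\infty,\infty}$, for every $p<1$.

For $q=1$, condition \eqref{eq:range} says that $p<6/7$. In this case (W1) and Theorem~\ref{thm:embed} give
$$|\langle f,\varphi\rangle|\leq\sum_{\psi_\theta\psi_{\theta'}\neq0}\|\Delta_\theta f\|_{L^1}\|\Delta_{\theta'}\varphi\|_{L^\infty}\lesssim\|f\|_{B^{1-1/p}_{1,1}}\|\varphi\|_{B^{1/p-1}_{\infty,\infty}}\lesssim\|f\|_{H^p}\|\varphi\|_{B^{1/p-1}_{\infty,\infty}}$$
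for $f\in\SO$, which is the reverse inclusion.

Now let $p\geq6/7$. With the signs chosen in \eqref{eq:example}, put
$$\varphi_J(x)=\sum_{j=1}^J8^{-j(1/p-1)}\sum_{\omega\in\Gamma_j}\epsilon_\theta\,e^{ix\cdot\xi_\theta}.$$
This function has norm $1$ in $B^{1/p-1}_{\infty,\infty}$, while
$$\langle F_J,\varphi_J\rangle=J^{-1/2}\sum_{j=1}^J2^{j(7/2-3/p)}\geq J^{1/2}.$$
Hence the two norms are not equivalent. Both spaces are Banach spaces, so the inclusion is proper, by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
We may assume that $2\leq r<8$. We need the estimate
\begin{equation}\label{eq:peller}
\|\varphi\|_{B^{1/r}_{r,r}}\lesssim\|H_\varphi\|_{S^r},
\end{equation}
which is known for general convex sets \cite{BP25,BP26b}. We include the short proof in our setting.

Let $\rho_\theta(\zeta)=|R_\theta|\rho(A_\theta^\ast\zeta)$, where $\rho\in C_c^\infty(\R^3)$ has integral $1$. By (W2), we can take the support of $\rho$ so small that $\xi\pm\zeta\in\Omega$ whenever $\psi_\theta(\xi)\rho_\theta(\zeta)\neq0$. For an operator $T$ on $L^2(\Omega)$ with distributional kernel $T(\cdot,\cdot)$, define
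$$J_\theta T(x)=\iint T\Big(\frac{\xi+\zeta}2,\frac{\xi-\zeta}2\Big)\psi_\theta(\xi)\rho_\theta(\zeta)e^{ix\cdot\xi}\,d\xi\,d\zeta.$$
Then $J_\theta H_\varphi=\Delta_\theta\varphi$. After rescaling by $A_\theta^\ast$ and modulating, $T$ is being paired with a kernel from a bounded set of test functions. Such kernels have bounded trace norms, so $\|J_\theta T\|_{L^\infty}\lesssim\|T\|$. By Plancherel's theorem, Cauchy--Schwarz in $\zeta$, and (W1), we also have $\sum_\theta|R_\theta|^{-1}\|J_\theta T\|_{L^2}^2\lesssim\|T\|_{S^2}^2$. Interpolation gives \eqref{eq:peller}.

Since $r'>8/7$, the pair $(p,q)=(1,r')$ satisfies \eqref{eq:range}. By (W1), H\"older's inequality, and Theorem~\ref{thm:embed},
$$|\langle f,\varphi\rangle|\lesssim\|f\|_{B^{-1/r}_{r',r'}}\|\varphi\|_{B^{1/r}_{r,r}}\lesssim\|f\|_{L^1}\|H_\varphi\|_{S^r},\qquad f\in\SO.$$
The Hahn--Banach theorem provides $\varphi_0\in L^\infty(\R^3)$ with $\hat\varphi_0=\hat\varphi$ on $\Omega$. As $\Omega+\Omega=\Omega$, we have $H_{\varphi_0}=H_\varphi$.
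\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam26a}
K.~Bampouras.
\newblock Nehari's theorem and Hardy's inequality for Paley--Wiener spaces.
\newblock {\em J. Funct. Anal.}, 290(10):Paper No. 111408, 2026.

\bibitem{Bam26b}
K.~Bampouras.
\newblock Helson inequality, Hankel operators, and weak factorization on Paley--Wiener spaces of convex domains.
\newblock {\em arXiv:2609.10730}, 2026.

\bibitem{BP25}
K.~Bampouras and K.-M. Perfekt.
\newblock Besov spaces and Schatten class Hankel operators for Hardy and Paley--Wiener spaces in higher dimensions.
\newblock {\em arXiv:2409.04184}, 2025.

\bibitem{BP26a}
K.~Bampouras and K.-M. Perfekt.
\newblock Recovering product BMO from Schatten Hankel operators.
\newblock {\em arXiv:2604.26722}, 2026.

\bibitem{BP26b}
K.~Bampouras and K.-M. Perfekt.
\newblock Boundary-weighted Fourier inequalities for convex domains.
\newblock {\em arXiv:2608.19806}, 2026.

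\bibitem{BBGR04}
D.~B\'ekoll\'e, A.~Bonami, G.~Garrig\'os, and F.~Ricci.
\newblock Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains.
\newblock {\em Proc. London Math. Soc. (3)}, 89:317--360, 2004.

\bibitem{BS17}
D.~B\'ekoll\'e and B.~F. Sehba.
\newblock Some Carleson measures for the Hilbert--Hardy space of tube domains over symmetric cones.
\newblock {\em arXiv:1710.11237}, 2017.

\bibitem{BST16}
D.~B\'ekoll\'e, B.~F. Sehba, and E.~L. Tchoundja.
\newblock The Duren--Carleson theorem in tube domains over symmetric cones.
\newblock {\em arXiv:1601.04899}, 2016.

\bibitem{CP21}
M.~Calzi and M.~M. Peloso.
\newblock Carleson and reverse Carleson measures on homogeneous Siegel domains.
\newblock {\em arXiv:2105.06342}, 2021.

\bibitem{Dem10}
C.~Demeter.
\newblock Singular integrals along $N$ directions in $\R^2$.
\newblock {\em Proc. Amer. Math. Soc.}, 138:4433--4442, 2010.

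\bibitem{DRS69}
P.~L. Duren, B.~W. Romberg, and A.~L. Shields.
\newblock Linear functionals on $H^p$ spaces with $0<p<1$.
\newblock {\em J. Reine Angew. Math.}, 238:32--60, 1969.

\bibitem{FS72}
C.~Fefferman and E.~M. Stein.
\newblock $H^p$ spaces of several variables.
\newblock {\em Acta Math.}, 129:137--193, 1972.

\bibitem{Fra72}
A.~P. Frazier.
\newblock The dual space of $H^p$ of the polydisc for $0<p<1$.
\newblock {\em Duke Math. J.}, 39:369--379, 1972.

\bibitem{Jon83}
P.~W. Jones.
\newblock $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane.
\newblock {\em Acta Math.}, 150:137--152, 1983.

\bibitem{KL95}
S.~G. Krantz and S.-Y. Li.
\newblock Duality theorems for Hardy and Bergman spaces on convex domains of finite type in $\mathbb C^n$.
\newblock {\em Ann. Inst. Fourier}, 45(5):1305--1327, 1995.

\bibitem{MPS81}
O.~C. McGehee, L.~Pigno, and B.~Smith.
\newblock Hardy's inequality and the $L^1$ norm of exponential sums.
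\newblock {\em Ann. of Math. (2)}, 113:613--618, 1981.

\bibitem{MH76}
J.~Mitchell and K.~T. Hahn.
\newblock Representation of linear functionals in $H^p$ spaces over bounded symmetric domains in $\mathbb C^N$.
\newblock {\em J. Math. Anal. Appl.}, 56:379--396, 1976.

\bibitem{Obe89}
D.~M. Oberlin.
\newblock Convolution estimates for some distributions with singularities on the light cone.
\newblock {\em Duke Math. J.}, 59:747--757, 1989.

\bibitem{Pee75}
J.~Peetre.
\newblock On spaces of Triebel--Lizorkin type.
\newblock {\em Ark. Mat.}, 13:123--130, 1975.

\bibitem{SW71}
E.~M. Stein and G.~Weiss.
\newblock {\em Introduction to Fourier analysis on Euclidean spaces}.
\newblock Princeton University Press, Princeton, 1971.

\bibitem{Str70}
R.~S. Strichartz.
\newblock A priori estimates for the wave equation and some applications.
\newblock {\em J. Funct. Anal.}, 5:218--235, 1970.

\end{thebibliography}

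\end{document}
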